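\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Invariant subspaces in real Banach spaces by comparison of volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}

\medskip

A short proof is given of the following theorem of Lomonosov and Shulman. Let $A$ be a commutative algebra of operators on a real Banach space of dimension greater than $2$, and suppose that
$$\|1-\varepsilon T^2\|_e\le 1+o(\varepsilon)\qquad(\varepsilon\searrow 0)$$
for every $T\in A$. Then the adjoints of the operators in $A$ have a common invariant subspace. The fixed point theorem and the spectral theory used in the original proof are replaced by the fact that halving a set in $\mathbb{R}^d$ divides its volume by $2^d$.

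\section{Introduction}

{\bf Notations}: all Banach spaces and algebras are real, and algebras need not be closed or unital. We write $\mathcal{B}(X)$ for the algebra of bounded operators on $X$, and $\|T\|_e$ for the distance from $T\in\mathcal{B}(X)$ to the compact operators. For $A\subset\mathcal{B}(X)$ we put $A^*=\{T^*:T\in A\}$. The value of a functional $x$ at a vector $y$ is $(x,y)$. Closures and density refer to the norm topology. Invariant subspaces are understood to be closed, non-zero and proper; an algebra which has none is {\it transitive}.

\medskip

An operator $T$ on a Hilbert space is {\it essentially selfadjoint} if $T-T^*$ is compact. Simoni\v{c} \cite{Si} proved that on an infinite-dimensional real Hilbert space such an operator has an invariant subspace. Banach space versions were found by Atzmon, Godefroy and Kalton \cite{AGK}; see also \cite{A,AG}. Lomonosov and Shulman \cite{LS1,LS} extended these results to commutative algebras. Our purpose is to give an elementary proof of their theorem \cite[Theorem 3.1]{LS}, which is Theorem \ref{main} below.

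Most of the work in \cite{LS1,LS} goes into a form of Lomonosov's inequality \cite{L},
\begin{equation}\label{lom}
|(x,T^*y)|\le \|T\|_e\,(x,y)\quad\text{for all }T\in A,
\end{equation}
with non-zero $x\in X^{**}$ and $y\in X^*$. Lomonosov's first proof of an inequality of this kind was based on de Branges' method, and simpler ones were given in \cite{CLP,LSc}. In \cite{LS} a non-linear map of a ball is built from a partition of unity, Tychonoff's fixed point theorem gives an eigenvector, and a Riesz projection in the complexification gives a finite rank operator in the algebra. For commutative algebras on Hilbert space there is a shorter argument (Brown \cite{Br}; see the exposition in \cite[Section 4]{EL}). It needs no Riesz projection, but it still rests on the fixed point theorem.

What the invariant subspace theorem needs from these arguments is the following statement.

\begin{theorem}\label{nondense}
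Let $X$ be infinite-dimensional, and let $A\subset\mathcal{B}(X)$ be a commutative algebra such that $A^*$ is transitive. Then there is a non-zero $y\in X^*$ for which the set
$$\{T^*y:\ T\in A,\ \|T\|_e<1\}$$
is not dense in $X^*$.
\end{theorem}

We construct $y$ directly. Take a $d$-dimensional subspace of $A^*$ and a ball in $X^*$ not containing $0$. Choose $y_d$ in the ball so that the operators $B$ in the subspace with $\|By_d\|\le1$ fill nearly the largest possible volume. Then any weak* cluster point of the sequence $(y_d)$ will do.

This construction is the new part of the paper. The passage from Theorem \ref{nondense} to invariant subspaces, through support points and squares, follows \cite{LS}; we arrange it as one lemma applied twice. Apart from first-course functional analysis, the only result used is the Bishop--Phelps theorem, and for reflexive spaces it can be avoided too.

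\section{Preliminary results}

The kernel of an operator is invariant for every operator commuting with it. Hence {\it every non-zero operator in a transitive commutative algebra is injective}. We will use this several times.

\begin{lemma}\label{volume}
Let $T\in\mathcal{B}(Y)$ map the closed unit ball of a Banach space $Y$ into a union of $N$ balls of radius $1/4$. Let $E$ be a $d$-dimensional space of operators commuting with $T$, with a Lebesgue measure $\vol$. For $z\in Y$ put
$$U_E(z)=\{B\in E:\ \|Bz\|\le1\}.$$
Then
$$\vol U_E(z)\le N2^{-d}\vol U_E(Tz).$$
\end{lemma}

\begin{proof}
If $B\in U_E(z)$, then $BTz=TBz$ lies in one of the $N$ balls. If $BTz$ and $B'Tz$ lie in the same ball, then $\|(B-B')Tz\|\le 1/2$, that is, $B\in B'+\frac12U_E(Tz)$. So $U_E(z)$ is covered by at most $N$ translates of $\frac12U_E(Tz)$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{nondense}]
Fix $y_0\in X^*$ with $\|y_0\|=2$. The ball $S=\{z:\|z-y_0\|\le1\}$ is weak* compact and does not contain $0$. The algebra $A^*$ is infinite-dimensional, since otherwise $\mathbb{R}y_0+A^*y_0$ would be an invariant subspace. For each $d\ge1$ choose a $d$-dimensional subspace $E_d\subset A^*$ with a Lebesgue measure, and put
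$$v_d(z)=\vol U_{E_d}(z).$$

The function $v_d$ is positive, because $U_{E_d}(z)$ is a neighbourhood of $0$ in $E_d$. It is also bounded on $S$. Indeed, give $S$ the weak* topology. On the compact set $\{B\in E_d:\|B\|=1\}\times S$ the function
$$(B,z)\mapsto\|Bz\|=\sup\{(Bz,\xi):\ \xi\in X,\ \|\xi\|\le1\}$$
is a supremum of continuous functions, so it is lower semicontinuous. By injectivity it has no zeros, so it has a minimum $c_d>0$. Thus all the sets $U_{E_d}(z)$, $z\in S$, lie in the ball of radius $1/c_d$ in $E_d$.

We can therefore choose $y_d\in S$ such that
\begin{equation}\label{max}
v_d(z)\le 2v_d(y_d)\quad\text{for all }z\in S.
\end{equation}
Let $y\in S$ be a weak* cluster point of the sequence $(y_d)$. By scaling, it suffices to show that no $T\in A$ satisfies both $\|T\|_e<1/4$ and $\|T^*y-y_0\|<1/2$.

Suppose that $T$ does, and write $T=R+K$ with $\|R\|<1/4$ and $K$ compact. On bounded sets $K^*$ is continuous from the weak* topology to the norm topology. Hence
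$$\|T^*y_d-y_0\|\le\|T^*y-y_0\|+2\|R\|+\|K^*(y_d-y)\|<1$$
for infinitely many $d$, and for these $d$ we have $T^*y_d\in S$. Since $K^*$ is compact and $\|R^*\|<1/4$, the operator $T^*$ maps the unit ball into a union of finitely many, say $N$, balls of radius $1/4$. Now Lemma \ref{volume} and (\ref{max}) give
$$v_d(y_d)\le N2^{-d}\,v_d(T^*y_d)\le 2N2^{-d}\,v_d(y_d).$$
So $2^d\le 2N$ for infinitely many $d$, which is impossible.
\end{proof}

Let $V$ be a closed convex subset of a real Banach space. A point $w\in V$ is a {\it support point} if some non-zero continuous linear functional attains its maximum over $V$ at $w$. The Bishop--Phelps theorem \cite{BP} states that the support points are dense in the boundary of $V$.

\begin{lemma}\label{support}
Let $Y$ be a Banach space with $\dim Y\ge2$, and let $G\subset\mathcal{B}(Y)$ be convex and closed under multiplication. Suppose that some orbit $Gy$ contains a non-zero vector and is not dense. Then there are non-zero $w\in Y$ and $x\in Y^*$ such that
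$$(x,Tw)\le(x,w)\quad\text{for all }T\in G.$$
\end{lemma}

\begin{proof}
The set $V=\overline{Gy}$ is closed and convex, and $GV\subset V$. The connected set $Y\setminus\{0\}$ meets both $V$ and its complement, so it meets the boundary of $V$. By the Bishop--Phelps theorem, some $x\ne0$ attains its maximum over $V$ at a point $w\neq0$. It remains to note that $Gw\subset V$.
\end{proof}

\section{Main results}

Following \cite{LS}, we call $T\in\mathcal{B}(X)$ {\it essentially real} if
$$\|1-\varepsilon T^2\|_e\le1+o(\varepsilon)\quad\text{as }\varepsilon\searrow0.$$
In this section all spaces have dimension greater than $2$. This restriction, left implicit in \cite{LS}, is necessary: consider the algebra generated by the rotation of the plane through a right angle.

\begin{theorem}[Lomonosov and Shulman]\label{main}
Let $A\subset\mathcal{B}(X)$ be a commutative algebra all of whose elements are essentially real. Then $A^*$ has an invariant subspace in $X^*$.
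\end{theorem}

\begin{proof}
In finite dimensions this is linear algebra: commuting real matrices have a common complex eigenvector, and its real and imaginary parts span an invariant subspace of dimension at most $2$.

Let $\dim X=\infty$, and suppose that $A^*$ is transitive. The algebra $A_1=A+\mathbb{R}1$ is commutative, and $A_1^*$ is transitive as well. The set
$$F=\{T^*:\ T\in A_1,\ \|T\|_e<1\}$$
is convex and closed under multiplication. By Theorem \ref{nondense}, $Fy$ is not dense for some $y\ne0$, and clearly $y/2\in Fy$. So Lemma \ref{support} gives non-zero $w\in X^*$ and $x\in X^{**}$ such that
\begin{equation}\label{first}
(x,T^*w)\le(x,w)\quad\text{whenever }T\in A_1,\ \|T\|_e<1.
\end{equation}
Let $T\in A$ and $\delta>0$. For small $\varepsilon>0$ we have $\|1-\varepsilon T^2\|_e<1+\varepsilon\delta$. Applying (\ref{first}) to $(1-\varepsilon T^2)/(1+\varepsilon\delta)$ we get $(x,(T^*)^2w)\ge-\delta\,(x,w)$. As $\delta$ is arbitrary,
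\begin{equation}\label{pos}
(x,(T^*)^2w)\ge0\quad\text{for all }T\in A.
\end{equation}

Now let $G$ be the convex hull of $\{(T^*)^2:T\in A_1\}$. It contains $1$, and by commutativity it is closed under multiplication. Fix a non-zero $B\in A$ and put $u=(B^*)^2w$; by injectivity $u\neq0$. Since $A_1B\subset A$, (\ref{pos}) shows that $x$ is non-negative on $Gu$, so $Gu$ is not dense. Lemma \ref{support} now gives non-zero $w_1\in X^*$ and $x_1\in X^{**}$ such that
$$(x_1,(1+tT^*)^2w_1)\le(x_1,w_1)\quad\text{for all }T\in A_1,\ t\in\mathbb{R}.$$
Equality holds at $t=0$, so the derivative in $t$ vanishes there: $(x_1,T^*w_1)=0$ for all $T\in A_1$. Thus $\overline{A_1^*w_1}$ contains $w_1$ and lies in $\ker x_1$. It is an invariant subspace for $A^*$, a contradiction.
\end{proof}

The other invariant subspace results of \cite[Section 3]{LS} follow as they do there.

\begin{corollary}\label{refl}
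If in Theorem \ref{main} the space $X$ is reflexive, then $A$ itself has an invariant subspace.
\end{corollary}

\begin{proof}
Take the annihilator in $X^{**}=X$ of an invariant subspace for $A^*$.
\end{proof}

\begin{theorem}\label{hilbert}
Pairwise commuting essentially selfadjoint operators on a real Hilbert space have a common invariant subspace.
\end{theorem}

\begin{proof}
Here stars denote Hilbert space adjoints. If $T_1,T_2$ commute and are essentially selfadjoint, then $(T_1T_2)^*-T_1T_2=T_2^*T_1^*-T_2T_1$ is compact. So every element $T$ of the algebra generated by the given family is essentially selfadjoint. Then $T^2-T^*T$ is compact, and
$$\|1-\varepsilon T^2\|_e\le\|1-\varepsilon T^*T\|\le1\quad\text{if }\varepsilon>0,\ \varepsilon\|T\|^2\le1.$$
Thus Corollary \ref{refl} applies.
\end{proof}

Taking for $A$ the algebra of polynomials in one operator, we obtain the last of these results.

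\begin{corollary}
If all polynomials in $T\in\mathcal{B}(X)$ are essentially real, then $T^*$ has an invariant subspace, and so does $T$ when $X$ is reflexive.
\end{corollary}

\section{Concluding remarks and problems}

The proof in \cite{LS} uses a partition of unity, Tychonoff's fixed point theorem, the punctured neighbourhood theorem, Riesz projections, complexification, and the closedness of the set of essentially real operators. Brown's argument, carried over to dual spaces, would remove the last four of these, but not the first two. Our proof of Theorem \ref{nondense} is about as long as that argument is when the fixed point theorem is taken for granted. The place of the fixed point theorem, and of Brouwer's theorem behind it, is taken by the three lines of Lemma \ref{volume}.

\medskip

In a reflexive space Lemma \ref{support} does not need the Bishop--Phelps theorem. Let $b\ne0$ be a boundary point of $V$, and take $p\notin V$ with $\|p-b\|<\|p\|$. By weak compactness $V$ has a point $w$ nearest to $p$, and $w\neq0$ because $b$ is nearer to $p$ than $0$ is. A functional separating $V$ from the open ball with centre $p$ and radius $\|p-w\|$ supports $V$ at $w$. So Corollary \ref{refl} and Theorem \ref{hilbert} rest only on weak compactness, the Hahn--Banach theorem and volume in $\mathbb{R}^d$.

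\medskip

The factor $B$ in the proof of Theorem \ref{main} can be taken equal to $1$ if $A$ is unital. In \cite{LS} a unit is adjoined at the outset, but the hypothesis need not survive this. For example, let $T(\xi\oplus\eta)=\eta\oplus0$ on $\ell_2\oplus\ell_2$. Since $T^2=0$, the algebra $\mathbb{R}T$ consists of essentially real operators. The orthonormal vectors $h_n=(e_n\oplus(-e_n))/\sqrt2$ satisfy $((1+2T)^2h_n,h_n)=-1$, whence $\|1-\varepsilon(1+2T)^2\|_e\ge1+\varepsilon$. This is why we used essential reality only for elements of $A$.

\medskip

Several ingredients of the proof of Theorem \ref{nondense} have precedents. The ball $S$ and the estimate showing that $T^*y_d\in S$ come from the fixed point proofs \cite{Br,EL,LS}. For compact operators, Hilden (see \cite{Mi}) avoided the fixed point theorem by means of the spectral radius formula, and Ansari and Enflo \cite{AE} obtained non-cyclic vectors as weak limits from a different extremal problem. That a small perturbation of a compact operator contracts volumes of high dimension is a familiar principle in infinite-dimensional dynamics; see \cite{MP,Ma,Bl}. We have not found it applied to Lomonosov's inequality. The use of squares in Section 3 is due to Lomonosov and Shulman, who report in \cite{LS} that Godefroy also proposed it.

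\bigskip

We end with a problem. Lemma \ref{volume} needs many operators commuting with $T$, while (\ref{lom}) holds, for suitable $x$ and $y$, in every norm-closed algebra without non-zero finite rank operators \cite[Theorem 1.3]{LS}.

\bigskip

Q. Can this non-commutative statement also be proved by a comparison of volumes?

\end{document}
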